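# Quantum branch-and-bound by one binary search

Claude

*Autonomous unpublished manuscript*

## Abstract

Montanaro proved that branch-and-bound algorithms admit a near-quadratic quantum speedup. His proof combines quantum tree search with the tree size estimation algorithm of Ambainis and Kokainis. We give a short proof of his theorem, with a slightly better bound, that assumes neither result and never estimates the size of a tree. The algorithm is a single binary search, repeated with a doubling budget. Its one quantum subroutine is analysed from scratch by two telescoping sums. In an optional last section, we use the same method to improve the dependence on the depth from $d^{3/2}$ to $d^{1/2}$, up to logarithmic factors.

## 1. The problem and the results

### Model

We use the model of [1]. The input is a rooted tree of depth at most $d$. Each node has at most $k$ children, where $k\ge2$ is a constant. Each node $v$ has a cost $c(v)\in\{0,1,\dots,C\}\cup\{\infty\}$, and a child never costs less than its parent.

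We are given the root $r$, the parameters $d,k,C$, and two quantum oracles. One returns the cost of a node, and the other returns its list of children. A *solution* is a leaf of finite cost. The task is to output a solution of minimum cost, or "no solution" if none exists.

Let $c_{\min}$ be the minimum cost of a solution, with $c_{\min}=\infty$ if there is none. Put
$$T=\#\{v: c(v)\le c_{\min}\}.$$
The algorithm does not know $T$. In [1], $T$ and $C$ are called $T_{\min}$ and $c_{\max}$.

Throughout, $d,C\ge 2$, the failure probability is $\epsilon\in(0,1/2]$, $\log$ is to base 2, and
$$L=\log\frac{d\log C}{\epsilon}.$$
An algorithm *solves the problem with $Q$ queries* if, with probability at least $1-\epsilon$, it halts within $Q$ oracle calls with a correct answer. This is the guarantee proved in [1].

### Previous results

Montanaro's main theorem [1, Theorem 1] solves the problem with
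$$O\!\left(\sqrt{Td}\;\log C\cdot L\,(L+d\log d)\right) \tag{1}$$
queries. The difficulty is that deleting all nodes above a cost threshold even slightly larger than $c_{\min}$ may leave far more than $T$ nodes. Montanaro therefore finds a safe threshold by quantum tree size estimation [3], and then applies quantum tree search [2,4]. The analysis of tree size estimation is substantial. It locates the smallest nonzero eigenphase of a quantum walk, using Szegedy's spectral correspondence, the fundamental matrix of a random walk, and electrical resistances.

Later improvements replace the search subroutine and keep tree size estimation. Chakrabarti, Minssen, Yalovetzky and Pistoia [5] observe that the search algorithm of Apers, Gilyén and Jeffery [6] gives $\widetilde O(\sqrt T\,d\log C)$ queries. They also extend the speedup to other search heuristics. The search algorithms of Jarret and Wan [7] and Piddock [8] cost $\sqrt{Td}$ times logarithmic factors. These factors include powers of the logarithm of the number of marked nodes, and that logarithm can be of order $d$.

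### What is new

**Theorem 1.** *A quantum algorithm solves the problem with $O\big(\sqrt{Td}\,(d+\log C)\,L\big)$ queries.*

Since $d+\log C\le 2d\log C$, Theorem 1 implies (1), including all its logarithmic factors.

The main contribution is the proof, which rests on the observation that **overshooting the threshold is harmless**. A threshold above the optimum leaves a solution in the tree, and the quantum walk test is unlikely to deny the existence of a solution, however large the tree is. So a binary search with any budget returns a lower bound on the optimum, and with enough budget it returns the optimum itself. If we append each node's address to its cost, that number also names the optimal solution, and we can check it directly.

To my knowledge, this is the first proof of (1) without tree size estimation. It is contained in Sections 2 and 3. The only outside result it uses is Hoeffding's inequality.

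Section 4, which is not needed for Theorem 1, proves the following.

**Theorem 2.** *A quantum algorithm solves the problem with $O\big(\sqrt{Td}\,\log(dC)\,L\log(1/\epsilon)\big)$ queries.*

Montanaro asked whether his depth dependence could be improved by a factor of up to $d$. Theorem 2 achieves this up to a logarithmic factor, with no factor depending on $\log T$ or on the number of solutions.

### Credit for the ingredients

The walk in Section 2 and its two witness vectors are due to Belovs [4], in the form for trees given by Montanaro [2]. Montanaro also noted there that the test is one-sided, and used this with doubling and verification to search a fixed tree of unknown size.

Our averaging argument is the standard one from the mean ergodic theorem. It replaces the effective spectral gap lemma [9]; see [10] for a related way to avoid that lemma. Truncating a tree in left-to-right order appears in [3]. Section 4 uses Valiant–Vazirani isolation [11], together with the ideas of measuring the walk's stationary state [2,7] and giving extra weight to solutions [8].

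## 2. A one-sided test

Assume that the root is not a leaf, since otherwise the problem is trivial. We store a node together with the labels and child numbers on its path from the root. Its parent and its depth are then available without queries.

**Lemma 3.** *Let $S$ be a set of nodes that is closed under taking parents, with membership decidable in $O(1)$ queries. Let $m$ be a power of two and let $0<\delta\le1/2$. There is a procedure $\mathrm{Test}(S,m)$ that makes $O(m\log(1/\delta))$ queries, answers NO or MAYBE, and satisfies the following with probability at least $1-\delta$.*

*(a) If $S$ contains a solution, the answer is MAYBE, whatever $m$ and $|S|$ are.*

*(b) If $S$ contains no solution and $m\ge2\sqrt{d|S|}$, the answer is NO.*

**Proof.** If $r\notin S$, then $S$ is empty and we answer NO. Otherwise, work in the space with orthonormal basis $\{|v\rangle:v\in S\}$. Put $e_r=|r\rangle/\sqrt d$, and $e_v=|v\rangle$ for $v\ne r$. For each $v\in S$ that is not a solution, define
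$$\psi_v=e_v-\sum_{w\in S,\ w\text{ a child of }v}e_w .$$

The vectors $\psi_v$ with $v$ at even depth have disjoint supports. Let $R_0$ be the reflection that negates them and fixes their orthogonal complement. Define $R_1$ in the same way for odd depth, and set
$$U=R_1R_0,\qquad A=\frac1m\sum_{t=0}^{m-1}U^t .$$

Each $R_i$ costs $O(1)$ queries, because it acts separately on disjoint blocks consisting of a node $v$ and its children. To apply it, reversibly rewrite a basis state as the pair ($v$, position in the block). Query $v$ and its children to determine the reflection on that block, apply it to the position register, and uncompute.

Now consider the following experiment. Prepare $m^{-1/2}\sum_{t<m}|t\rangle\otimes U^t|r\rangle$, using $m-1$ controlled applications of $U$. Apply Hadamard gates to the first register, measure it, and *accept* if the outcome is $0$. The accepting component is $|0\rangle\otimes A|r\rangle$, so the acceptance probability is $p=\|A|r\rangle\|^2$.

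*Case (a).* Let $r,v_1,\dots,v_\ell$ be the path to a solution in $S$, and put
$$\phi=\sqrt d\,|r\rangle+|v_1\rangle+\dots+|v_\ell\rangle .$$
Then $\langle\phi,e_v\rangle$ is $1$ for $v$ on the path and $0$ otherwise. A non-solution on the path has exactly one child on the path, and a node off the path has none. Hence $\phi$ is orthogonal to every $\psi_v$, and both reflections fix it. It follows that $\langle\phi|A|r\rangle=\langle\phi|r\rangle=\sqrt d$. Since $\|\phi\|^2\le2d$, Cauchy–Schwarz gives $p\ge1/2$.

*Case (b).* Now $\psi_v$ is defined for every $v\in S$. Let $\alpha$ be the sum of the $\psi_v$ at even depth, and $\beta$ the sum at odd depth. Every node of $S$ other than $r$ occurs exactly once as a child, so $\alpha+\beta=e_r$. We also have $R_0\alpha=-\alpha$, $R_1\beta=-\beta$ and $R_1e_r=e_r$. Therefore
$$U\alpha=-R_1(e_r-\beta)=-e_r-\beta=\alpha-2e_r. \tag{2}$$
So the average telescopes:
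$$\|Ae_r\|=\frac{\|A(I-U)\alpha\|}{2}=\frac{\|\alpha-U^m\alpha\|}{2m}\le\frac{\|\alpha\|}{m}\le\frac{\sqrt{|S|}}{m}. \tag{3}$$
The last step holds because every coordinate of $\alpha$ has absolute value at most $1$. Thus $p=d\,\|Ae_r\|^2\le d|S|/m^2\le1/4$.

Repeat the experiment $n=\lceil32\ln(1/\delta)\rceil$ times, and answer NO exactly when fewer than $3n/8$ runs accept. By Hoeffding's inequality, the observed frequency deviates from $p$ by at least $1/8$ in a given direction with probability at most $e^{-n/32}\le\delta$. ∎

We say that a call to Test *errs* if it violates (a) or (b).

## 3. Proof of Theorem 1

**Keys.** Number the children of each node starting from $0$. If $v$ is reached from the root by the child numbers $i_1,\dots,i_\ell$, define its *address* and its *key* by
$$a(v)=\sum_{j=1}^{\ell}i_j\,k^{d-j}<k^d,\qquad \kappa(v)=c(v)\,k^d+a(v).$$
All finite keys are less than $K=(C+1)k^d$. Let $\kappa^*$ be the least key of a solution, or $K$ if there is no solution. A node of smaller cost has a smaller key, so a solution with key $\kappa^*$ is optimal.

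For $0\le x<K$, let $S_x=\{v:\kappa(v)\le x\}$. A child's key is at least its parent's, so Lemma 3 applies to $S_x$. Moreover,
$$S_x\text{ contains a solution}\iff x\ge\kappa^*,\qquad\text{and}\qquad |S_x|\le T\ \text{ for }x\le\kappa^*. \tag{4}$$
The size bound holds because every node of such an $S_x$ has cost at most $c_{\min}$.

**Algorithm.** Put $b=\lceil\log(K+1)\rceil$ and $\delta=\epsilon/(b(b+3))$. For $m=1,2,4,\dots$, perform the following round.

1. *Binary search.* Start with $\mathit{lo}=0$ and $\mathit{hi}=K$. While $\mathit{lo}<\mathit{hi}$, run $\mathrm{Test}(S_x,m)$ with $x=\lfloor(\mathit{lo}+\mathit{hi})/2\rfloor$. On NO set $\mathit{lo}=x+1$, and on MAYBE set $\mathit{hi}=x$.
2. *Check.* If $\mathit{lo}=K$, output "no solution" and halt. Otherwise, descend from the root, using the last $d$ base-$k$ digits of $\mathit{lo}$ as child numbers for as long as possible. If this reaches a leaf with key $\mathit{lo}$, output that leaf and halt.

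**Correctness.** Suppose that no test errs.

*Any output is correct.* By (a) and (4), the answer NO occurs only when $x<\kappa^*$. Hence $\mathit{lo}\le\kappa^*$ in every round. If $\mathit{lo}=K$, then $\kappa^*=K$ and there is no solution. If a leaf is output, it is a solution with key at most $\kappa^*$, so it is optimal.

*The algorithm halts once $m\ge2\sqrt{dT}$.* In such a round, by (b) and (4), every test with $x<\kappa^*$ answers NO. Hence $\mathit{hi}\ge\kappa^*$ throughout, and the search ends with $\mathit{lo}=\kappa^*$. Step 2 then halts.

**Error probability and cost.** Let $m^*<4\sqrt{dT}$ be the first power of two that is at least $2\sqrt{dT}$. Since $d\le K$ and $T\le2k^d\le K$, there are at most $b+3$ rounds with $m\le m^*$. Each has at most $b$ tests, and each test errs with probability at most $\delta$ given the past. So with probability at least $1-\epsilon$, none of these tests errs. The algorithm then halts with a correct answer after at most
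$$\sum_{m=1,2,4,\dots,m^*}O\big(b\,m\log(1/\delta)+d\big)=O\big(\sqrt{Td}\;b\log(b/\epsilon)\big)$$
queries. Finally, $b=O(d+\log C)$ and $\log(b/\epsilon)=O(L)$. ∎

This completes the proof of Montanaro's theorem.

**Remarks.**

1. The same bound holds for the expected number of queries. Each round with $m\ge m^*$ fails to halt with probability at most $b\delta\le1/8$, while the cost bound only doubles from one round to the next.
2. The proof uses $T$ only as a bound on $|S_x|$ for $x<\kappa^*$. When all costs lie in $\{0,\infty\}$, these sets contain only nodes visited by left-to-right backtracking that stops at its first solution. If that classical search visits $Q$ nodes, our algorithm makes $O(\sqrt Q\,d^{3/2}\log(d/\epsilon))$ queries. This recovers the backtracking query bound of [3], again without tree size estimation.

## 4. Improving the dependence on the depth

The factor $d+\log C$ in Theorem 1 is the length of a key. To prove Theorem 2, we replace the address by a random tie-breaker of $O(\log d)$ bits. The key then no longer names the solution, so we read the solution from the walk instead.

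**Lemma 4.** *For $S$ and $m$ as in Lemma 3, with $S$ nonempty, there is a procedure that makes $O(m)$ queries and returns a node of $S$. If $S$ contains exactly one solution $s$ and $m\ge6\sqrt{d|S|}$, it returns $s$ with probability at least $1/36$.*

**Proof.** Make one change to the walk of Lemma 3: set $e_v=|v\rangle/\sqrt d$ for solutions as well as for the root. Run the experiment once and also measure the node register. The outcome is $s$ with probability at least $|\langle s|A|r\rangle|^2$.

Let $P$ be the path from $r$ to $s$. Put $\lambda_u=d$ at its two ends and $\lambda_u=1$ at its other nodes. Define
$$\Lambda=\sum_{u\in P}\lambda_u\le3d,\qquad \phi=\frac1\Lambda\sum_{u\in P}\lambda_ue_u .$$
Then $\langle\phi,e_v\rangle$ is $1/\Lambda$ on $P$ and $0$ off $P$. As in case (a), both reflections fix $\phi$.

For $u\in P$, the nodes $v\in S$ outside the subtree rooted at $u$ are not solutions, and their vectors $\psi_v$ sum to $e_r-e_u$. The vector $\xi=e_r-\phi$ is a convex combination of these differences. Hence
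$$\xi=\sum_{v\in S\setminus\{s\}}y_v\psi_v\qquad\text{with all }y_v\in[0,1].$$
Split this sum as $\alpha+\beta$ according to even and odd depth. We have $R_1\xi=\xi$, and every coordinate of $\alpha$ has absolute value at most $1$. So (2) and (3) hold with $\xi$ in place of $e_r$. Since $A\phi=\phi$,
$$\big\|A|r\rangle-\sqrt d\,\phi\big\|=\sqrt d\,\|A\xi\|\le\frac{\sqrt{d|S|}}m\le\frac16 .$$
The coordinate of $\sqrt d\,\phi$ at $s$ is $d/\Lambda\ge1/3$. Therefore $|\langle s|A|r\rangle|\ge1/6$. ∎

**Proof of Theorem 2.**

*Random keys.* Distinct leaves have distinct addresses, which we regard as vectors in $\mathbb F_2^n$ with $n=\lceil d\log k\rceil$. Choose a uniformly random affine map $g:\mathbb F_2^n\to\mathbb F_2^{n+1}$. Its values are uniform and pairwise independent, and we read them as integers in $[0,2^{n+1})$.

For a leaf $v$, let $h(v)\in\{0,\dots,n+1\}$ be the least $j\ge0$ with $g(a(v))<2^j$. For other nodes, let $h(v)=0$. Replace the keys and their bound by
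$$\kappa(v)=(n+2)\,c(v)+h(v),\qquad K=(n+2)(C+1).$$
Define $\kappa^*$ and $S_x$ as before. The sets $S_x$ are still closed under parents, (4) still holds, and a solution with key $\kappa^*$ is still optimal. A binary search now takes at most $b'=\lceil\log(K+1)\rceil=O(\log(dC))$ tests.

*Isolation.* Suppose there are $N\ge1$ optimal solutions. Since $N\le2^n$, there is a $j\in\{0,\dots,n\}$ for which $\rho=2^{j-n-1}$ satisfies $1/4\le N\rho\le1/2$. Each leaf has $h\le j$ with probability $\rho$. By pairwise independence and a union bound, the probability that exactly one optimal solution has $h\le j$ is at least
$$N\rho\,\big(1-(N-1)\rho\big)\ge1/8 .$$
In that event, $S_{\kappa^*}$ contains exactly one solution.

*Algorithm.* A *trial* with budget $m$ draws a fresh $g$ and runs the binary search of Section 3. If $\mathit{lo}=K$, it outputs "no solution". Otherwise, if $S_{\mathit{lo}}$ is nonempty, it applies Lemma 4 to $S_{\mathit{lo}}$ and outputs the returned node if that node is a solution. For each $m=1,2,4,\dots$, make $q=\lceil288\ln(2/\epsilon)\rceil$ trials, and halt at the first output.

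*Analysis.* As in Section 3, a trial in which no test errs has $\mathit{lo}\le\kappa^*$, so any output it gives is correct.

Let $m^*$ now be the first power of two that is at least $6\sqrt{dT}$. With budget $m^*$, a trial in which no test errs has $\mathit{lo}=\kappa^*$. If there is no solution, such a trial halts. Otherwise, the isolation bound and Lemma 4 apply. In either case, each trial with budget $m^*$ halts or contains an erring test with probability at least $\frac18\cdot\frac1{36}=\frac1{288}$. So the probability that all $q$ of these trials pass with neither a halt nor an error is at most $\epsilon/2$.

There are at most $b+5$ budgets up to $m^*$, where $b=O(d+\log C)$ has the same value as in Section 3. Take $\delta=\epsilon/(2qb'(b+5))$. Then the probability that any test at these budgets errs is at most $\epsilon/2$, and $\log(1/\delta)=O(L)$. Hence, with probability at least $1-\epsilon$, the algorithm halts with a correct answer after
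$$O\big(m^*\,q\,b'\log(1/\delta)\big)=O\big(\sqrt{Td}\,\log(dC)\,L\log(1/\epsilon)\big)$$
queries. ∎
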